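\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[Smooth realization of Conley-Morse-Forman theory]
{Smooth realization of Conley-Morse-Forman theory for combinatorial multivector fields}
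\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B30; Secondary: 37B35, 57Q10, 57Q70.}
\keywords{Combinatorial multivector field, finite topological space, Conley index, Morse decomposition, flow reconstruction.}

\begin{abstract}
We prove that every combinatorial multivector field on a finite $T_0$ space is the symbolic dynamics of a smooth flow whose homotopy Conley indices are the suspensions of the combinatorial ones. This lifts the Conley index and the Morse equation of \cite{LKMW} from homology to homotopy and makes them special cases of the classical theory. The single suspension is optimal, even if only homology groups are compared. A Morse decomposition alone can always be realized without a shift in degree, but in general not on a polyhedron of the original homotopy type.
\end{abstract}

\maketitle

\section{Introduction}

Combinatorial vector fields were proposed by R.~Forman \cite{Fo98a,Fo98b} as finite counterparts of flows. A Conley theory for them was built in \cite{KMW,BKMW}, and M.~Mrozek \cite{Mr} widened its scope by passing from vectors to multivectors. The theory received its present form in the paper \cite{LKMW} of M.~Lipi\'nski, J.~Kubica, M.~Mrozek and T.~Wanner, where the phase space is any finite $T_0$ space and a multivector is any nonempty locally closed set. The main results of that paper state that the homology of an index pair depends only on the isolated invariant set, and that every Morse decomposition satisfies the Morse equation and the Morse inequalities. The Morse equation was later refined to a theory of connection matrices \cite{MW25}.

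These results concern homology, and they are proved by analogy with the classical ones. One would like to know whether they are instances of the classical ones. The passage from a flow to a multivector field is well developed, see \cite{MSTW} and the recent paper \cite{TW}. In the opposite direction, the strongest result we know is due to Mrozek and Wanner \cite{MW21}: every Forman vector field on a simplicial complex gives rise to a continuous, piecewise smooth semiflow on its polytope with the same Conley-Morse graph. The introduction to the arXiv version of \cite{MW21} suggests that multivector fields reduce to this case by subdivision into Forman vectors. We will see that this is impossible in general. A multivector is declared regular for a homological reason, whereas the absence of an invariant set is a restriction on homotopy type. A similar distinction appears in Minian's Morse theory for posets \cite{Min}.

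This paper has three goals. First, we realize an arbitrary multivector field by a smooth flow in $\RR^n$. The flow has exactly the combinatorial itineraries, and its homotopy Conley indices are the combinatorial ones, suspended once. Homotopy versions of the main results of \cite{LKMW} follow. Second, we prove that the suspension cannot be avoided, even in homology and on any phase space of this kind. Third, we show that a Morse decomposition can always be realized with unshifted homology indices, but that this may force a change in the homotopy type of the phase space.

Several ingredients are borrowed. The use of one tile per vector comes from \cite{MW21}. Our vector field is an explicit form of the cancellation of critical points \cite{Mi}. The telescope of Section~\ref{sec:collapse} is a variant of Whitehead's device of performing expansions before collapses \cite{Wh}. We also use Smale's horseshoe \cite{Sm}, homotopy colimits \cite{BK}, and an argument with algebraic integers which is familiar from Novikov theory \cite{Fa}.

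Section~\ref{sec:main} presents the results, starting from an example, and Section~\ref{sec:prelim} collects background material. Section~\ref{sec:flows} constructs flows on cubical complexes, and Section~\ref{sec:collapse} makes regular multivectors collapsible. The realization theorem is proved in Section~\ref{sec:real}. Section~\ref{sec:morse} treats the Conley index and Morse decompositions, and Section~\ref{sec:obstr} contains the two counterexamples.

\section{Main results}\label{sec:main}

Let $\cV$ be a multivector field on a finite $T_0$ space $X$. Definitions are recalled in Section~\ref{sec:prelim}. We write $|A|$ for the polytope of the order complex of a closed set $A\subset X$. A set $S\subset X$ is called \emph{$\cV$-convex} if it is locally closed and a union of multivectors. For such a set we put
\[
 h(S):=|\cl S|\,/\,|\mo S|,
\]
where dividing by the empty set means adding a base point. The reduced suspension is denoted by $\Sigma$.

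\subsection{A two-dimensional example}\label{sec:example}
Let $X$ be the face poset of a triangulation of the presentation complex of
\[
 \langle\, a,b_1,b_2,b_3 \mid ab_ia^{-1}=b_i^2\ (i=1,2,3),\ [b_1,b_2],\ [b_1,b_3]\,\rangle ,
\]
in which every cell is a union of open simplices. The last two relations span tori $T_2$ and $T_3$. Choose a triangle $\tau_j$ whose closure lies in the open $2$-cell of $T_j$. Let $O$ be the set of simplices on the circle $a$, and put $V:=X\setminus(O\cup\{\tau_2,\tau_3\})$. The field $\cV$ consists of $V$ and the singletons of all other simplices.

The polytope $|O\cup V|$ deformation retracts onto the presentation complex of the first three relations, whose $i$th $2$-cell has cellular boundary $-b_i$. Hence $H(O\cup V,O)=0$ and $V$ is regular. The space $X$ is invariant, and the singletons form a Morse decomposition. Its poset is $O\cup\{\tau_2,\tau_3\}$, with the face order on $O$ and with each $\tau_j$ above all of $O$.

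Both $(O,\emptyset)$ and $(O\cup V,\emptyset)$ are index pairs for $O$. But $|O|$ is a circle, while the fundamental group of $|O\cup V|$ maps onto the symmetric group $S_3$. Thus the homotopy type of an index pair is not an invariant, and $V$ cannot be split into Forman vectors without closed paths.

\subsection{Realization by smooth flows}
The \emph{itinerary} of a solution of $\cV$ is the sequence of multivectors which it visits, with consecutive repetitions deleted.

\begin{defn}\label{def:tiled}
A \emph{tiled flow} for $\cV$ consists of a compactly supported $C^\infty$ vector field on some $\RR^n$ and compact \emph{tiles} $N_V$, $V\in\cV$. Each tile is the closure of its interior, and the interiors are pairwise disjoint. With $N_S:=\bigcup_{V\subset S}N_V$ and $\Omega:=\Inv N_X$ we require the following.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item For every solution in $\Omega$ there is a closed discrete set of times such that on each complementary interval the solution lies in the interior of one tile. The resulting sequence of multivectors, with consecutive repetitions deleted, is its \emph{itinerary}. The itineraries of solutions in $\Omega$ are exactly those of the essential solutions of $\cV$.
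\item If $S$ is $\cV$-convex and a solution in $\Omega$ stays in $N_S$ during an open time interval, then it stays in $\inte N_S$ during this interval.
\end{enumerate}
\end{defn}

By (T2), the set $N_S$ is an isolating neighborhood for every $\cV$-convex $S$. By (T1), the tile of a regular multivector contains no invariant set.

\begin{thm}\label{thm:A}
Every multivector field $\cV$ on a finite $T_0$ space has a tiled flow such that, for every $\cV$-convex set $S$, the homotopy Conley index of $\Inv N_S$ is $\Sigma h(S)$. If $|\mo V|$ is a deformation retract of $|\cl V|$ for every regular $V\in\cV$, then there is also a tiled flow with the indices $h(S)$.
\end{thm}

We make no attempt to bound $n$. We also point out that $\Omega$ is not an attractor. It consists of two parts, one which carries the indices and one of trivial index which supplies all itineraries.

The theorem strengthens the main results of \cite{LKMW} as follows. Let $\mathsf E$ be a reduced homology theory whose groups on finite complexes are finite-dimensional vector spaces over a fixed field, and put $p_S^{\mathsf E}(t):=\sum_{k\in\ZZ}\dim \mathsf E_k(h(S))\,t^k$.

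\begin{thm}\label{thm:B}
Take the first tiled flow of Theorem~\ref{thm:A}.
\begin{enumerate}[(i)]
\item If $(P_1,P_2)$ is an index pair for an isolated invariant set $S$, then $\Sigma(|P_1|/|P_2|)$ is homotopy equivalent to $\Sigma h(S)$.
\item Let $X$ be invariant, with a Morse decomposition $\{M_p\mid p\in\PP\}$. The sets $\tM_p:=\Inv N_{M_p}$ are nonempty and form a Morse decomposition of $\Omega$. An orbit connects $\tM_q$ to $\tM_p$ if and only if an essential solution connects $M_q$ to $M_p$. For every convex $I\subset\PP$, the index of $\tM(I)$ is $\Sigma h(M(I))$.
\item If moreover $\PP=\{1<\dots<m\}$, then
\[
 \sum_{i=1}^m p^{\mathsf E}_{M_i}(t)=p^{\mathsf E}_X(t)+(1+t)\sum_{i=1}^m q_i(t),
\]
where the formal series $q_i$ have non-negative integer coefficients, and $q_i=0$ unless $M_i$ is connected to some $M_j$ with $j<i$.
\end{enumerate}
\end{thm}

For rational homology, (iii) is the Morse equation of \cite{LKMW}. Parts (i) and (iii) could also be extracted from the homological arguments of \cite{LKMW} by standard homotopy theory. Here they are consequences of the classical theorems for flows.

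\subsection{The role of the suspension}
Section~\ref{sec:example} shows that the suspension in (i) is needed. One might still hope for a tiled flow with the same \emph{homology} indices as $\cV$. This fails too.

\begin{thm}\label{thm:C}
There is a multivector field $\cV$ on the face poset $X$ of a four-dimensional regular cell complex, with $X$ invariant, which has no tiled flow such that the homology Conley index of $\Inv N_S$ is isomorphic to $H(\cl S,\mo S)$ for every $\cV$-convex $S$.
\end{thm}

The shift disappears if we ignore the dynamics inside the Morse sets.

\begin{thm}\label{thm:D}
Let $X$ be invariant, with a Morse decomposition $\{M_p\mid p\in\PP\}$. There are a smooth gradient flow on some $\RR^n$, an attracting block $Y$, a Morse decomposition $\{\tM_p\mid p\in\PP\}$ of $\Inv Y$ into nonempty sets, and a continuous map $\pi:Y\to|X|$ with the following property. The attractors $\tM(I)$, for down sets $I\subset\PP$, have attracting blocks $Y_I$, increasing with $I$ and with $Y_\PP=Y$, such that $\pi$ induces isomorphisms
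\[
 H(Y_I,Y_J)\to H(|M(I)|,|M(J)|)\qquad\text{for all down sets } J\subset I .
\]
\end{thm}

Thus the homology Conley indices of all sets $M(I)$, with their exact sequences, are those of a smooth flow, degree by degree. The map $\pi$ is a homology equivalence, and one cannot ask for a homotopy equivalence.

\begin{thm}\label{thm:E}
Consider the Morse decomposition of Section~\ref{sec:example}. No continuous semiflow on a compact polyhedron homotopy equivalent to $|X|$ has a Morse decomposition, indexed by the same poset, in which $\tM(I)$ has homology Conley index $\Con(M(I))$ for every convex $I$.
\end{thm}

In particular, the reconstruction of \cite{MW21} does not extend from Forman vector fields to multivector fields, even to those without cycles on two-dimensional simplicial complexes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multivector fields}\label{sec:mvf}
We identify $X$ with the poset whose down sets are the closed sets. Locally closed sets are then the convex ones. We write $\cK(X)$ for the order complex and $\mo S:=\cl S\setminus S$. Homology has integer coefficients unless others are indicated. For closed sets $B\subset A$ we have $H(A,B)\cong H(|A|,|B|)$. A chain lies in $\cK(A)\setminus\cK(B)$ exactly when its largest element is in $A\setminus B$. Hence $|A|/|B|=h(A\setminus B)$.

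A \emph{multivector field} is a partition $\cV$ of $X$ into nonempty locally closed sets. A multivector $V$ is \emph{regular} if $H(\cl V,\mo V)=0$, and \emph{critical} otherwise. A \emph{solution} is a sequence $(x_k)$ in which $x_{k+1}$ belongs to $\cl x_k$ or to the multivector of $x_k$. A solution defined on $\ZZ$ is \emph{essential} if neither of its tails stays in one regular multivector. A set is \emph{invariant} if it is a union of images of essential solutions.

A \emph{Morse decomposition} of an invariant space $X$ is a family of disjoint nonempty isolated invariant sets $M_p$, indexed by a finite poset $\PP$, such that every essential solution either lies in one $M_p$, or has its left tail in $M_q$ and its right tail in $M_p$ for some $q>p$. For $I\subset\PP$, the set $M(I)$ is the union of the essential solutions with both tails in Morse sets indexed by $I$. Let $I^\le$ be the down set generated by $I$, and $I^<:=I^\le\setminus I$. We use the following facts from \cite[Sections 4, 5 and 7]{LKMW}.
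\begin{itemize}
\item The isolated invariant sets are the invariant $\cV$-convex sets $S$, and their Conley index is $\Con(S)=H(\cl S,\mo S)$.
\item An index pair $(P_1,P_2)$ for $S$ is a pair of closed sets, and $P_1\setminus P_2$ is a $\cV$-convex set whose largest invariant subset is $S$.
\item The set $M(I)$ is an isolated invariant set. It is closed if $I$ is a down set. If $I$ is convex, then $\Con(M(I))\cong H(M(I^\le),M(I^<))$.
\end{itemize}

Let $\Gamma$ be the digraph on $\cV$ with an edge $V\to V'$ whenever $V'$ meets $\mo V$. A nonempty walk in $\Gamma$, finite or infinite, is \emph{complete} if its first and last terms, when they exist, are critical. Since a solution may move freely inside a multivector, the complete walks are exactly the itineraries of essential solutions.

\begin{lem}\label{lem:splice}
If $I$ is convex and $M_r$ meets $M(I)$, then $r\in I$.
\end{lem}
\begin{proof}
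A multivector $V\subset M_r\cap M(I)$ lies on a complete walk from $M_i$ to $M_j$ with $i,j\in I$, and on a complete walk inside $M_r$. Splicing them at $V$ gives complete walks from $M_i$ to $M_r$ and from $M_r$ to $M_j$. Hence $i\ge r\ge j$.
\end{proof}

\subsection{Classical Conley theory}\label{sec:classical}
We use the homotopy Conley index and its basic properties: independence of the isolating neighborhood, continuation, additivity, and the cofibre sequence of an attractor-repeller pair \cite{Co,Ry}. An \emph{attracting block} is a compact set which is mapped into its interior at all positive times. For a smooth flow, every isolated invariant set has an isolating block which is a compact manifold \cite{CE}. Every attractor has arbitrarily small attracting blocks of this kind, namely sublevel sets of a smooth Lyapunov function \cite{Wi}.

Let $\{\tM_p\mid p\in\PP\}$ be a Morse decomposition of a semiflow on a compact polyhedron $Y$, where empty Morse sets are allowed. Each $\omega$-limit set lies in one Morse set. For a down set $I$, let $U_I$ be the set of points whose $\omega$-limit set lies in some $\tM_p$ with $p\in I$. This is the basin of the attractor $\tM(I)$, so it is open. The map $I\mapsto U_I$ preserves unions and intersections, and $U_\PP=Y$. Attracting blocks are deformation retracts of their basins, and nested attracting blocks form an index pair. Therefore, for down sets $J\subset I$,
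\begin{equation}\label{eq:basin}
 H(U_I,U_J)\ \text{ is the homology Conley index of }\ \tM(I\setminus J).
\end{equation}

\subsection{Cubical complexes}
We let $z\in\ZZ^n$ stand for the cube whose $j$th factor is $\{z_j\}$ for even $z_j$ and $[z_j-1,z_j+1]$ for odd $z_j$. A \emph{cubical complex} $C$ is a finite set of cubes closed under taking faces, and $|C|$ is their union. An \emph{arrow} is a pair formed by a cell and one of its facets. In a simplicial or cubical complex, an elementary collapse removes an arrow whose facet has no other proper coface. We write $C\searrow D$ if a sequence of elementary collapses leads from $C$ to $D$.

Let $K$ be a simplicial complex with vertices in $\{1,\dots,n\}$. For $\emptyset\ne\tau\subset\sigma\in K$, let $[\tau,\sigma]$ be the cube with $z_j=2$ on $\tau$, $z_j=1$ on $\sigma\setminus\tau$, and $z_j=0$ elsewhere. Its faces are the cubes $[\tau',\sigma']$ with $\tau\subset\tau'\subset\sigma'\subset\sigma$. These cubes form the standard cubical subdivision $c(K)$. Radial projection identifies $|c(K)|$ with $|K|$, compatibly with subcomplexes.

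\begin{lem}\label{lem:cubical}
If $K\searrow L$, then $c(K)\searrow c(L)$.
\end{lem}
\begin{proof}
Suppose that $L$ arises by removing the arrow $\{\sigma,\sigma'\}$, where $\sigma'=\sigma\cup\{i\}$. First remove the arrows $\{[\tau,\sigma],[\tau,\sigma']\}$ for $\emptyset\ne\tau\subset\sigma$, in the order of increasing $\#\tau$. The cubes still to be removed are the $[\tau,\sigma']$ with $i\in\tau$. Fix $j\in\sigma$ and remove the arrows $\{[\tau\cup\{j\},\sigma'],[\tau,\sigma']\}$ with $i\in\tau$ and $j\notin\tau$, again in the order of increasing $\#\tau$. At each step all other proper cofaces of the facet have already been removed.
\end{proof}

\section{Smooth flows on cubical complexes}\label{sec:flows}

In this section we attach a smooth vector field to a finite family $\cF$ of pairwise disjoint arrows in $\ZZ^n$. Let $B_z:=z+[-\frac12,\frac12]^n$, and $N(S):=\bigcup_{z\in S}B_z$ for a set of cubes $S$. Each $\alpha\in\cF$ has the form $\{z,z+\varepsilon e_i\}$ with $z_i$ even and $\varepsilon=\pm1$. We call $N(\alpha)$ a \emph{double box}. Choose a smooth function $\beta_\alpha\ge0$ with support in $\inte N(\alpha)$ which equals $1$ on the segment from $z$ to $z+\varepsilon e_i$, and put $v_\alpha:=\varepsilon e_i$. Define
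\begin{equation}\label{eq:field}
 f(x):=-(\sin\pi x_1,\dots,\sin\pi x_n)+2\sum_{\alpha\in\cF}\beta_\alpha(x)\,v_\alpha .
\end{equation}
By a \emph{brick} we mean a double box, or a box $B_z$ for which $z$ lies in no arrow of $\cF$.

\begin{prop}\label{prop:flow}
Let $D\subset C$ be cubical complexes such that every arrow of $\cF$ is contained in $S:=C\setminus D$ or disjoint from $S$. The flow of \eqref{eq:field} has the following properties.
\begin{enumerate}[(a)]
\item Outside a closed discrete set of times, a solution lies in the interior of a brick. At each of these times it changes brick, passing from $\inte B_z$ to $\inte B_{z'}$ for a proper face $z'$ of $z$.
\item Every boundary point of $N(S)$ leaves $N(S)$ immediately in forward or backward time, and the Conley index of $\Inv N(S)$ is $|C|/|D|$. If $D=\emptyset$, then $N(C)$ is an attracting block.
\item If $C\searrow D$ through arrows of $\cF$, then no solution stays in $N(S)$ for all positive or for all negative times.
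\end{enumerate}
\end{prop}
\begin{proof}
The cubes $z$ with $x\in B_z$ form an interval $[z^-(x),z^+(x)]$ in the face order. Here $z^-$ rounds the half-integer coordinates of $x$ to even integers, and $z^+$ rounds them to odd integers. Suppose that $x$ is not interior to a brick. Then all $\beta_\alpha$ vanish near $x$, and each half-integer coordinate moves with unit speed towards the adjacent even integer. So the solution through $x$ passes from $\inte B_{z^+}$ to $\inte B_{z^-}$. These boxes lie in different bricks, for otherwise $x$ would be interior to a double box. This proves (a).

A boundary point $x$ of $N(S)$ is not interior to a brick, and some cube of $[z^-,z^+]$ is not in $S$. As $S$ is convex, $z^-\notin S$ or $z^+\notin S$. Hence $N(S)$ is an isolating block. Its exit set consists of the points with $z^-\in D$, so it equals $N(S)\cap N(D)$. The index is therefore $N(C)/N(D)$. If $D=\emptyset$, every boundary point enters the interior.

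Let $\varrho:\RR\to\RR$ be equal to $m$ on $[m-\frac12,m+\frac12]$ for every even $m$ and affine between these intervals, and apply it to each coordinate. For every cubical complex $C'$, the map $\varrho$ sends $N(C')$ to $|C'|$. The straight-line homotopy from the identity to $\varrho$ preserves both $N(C')$ and $|C'|$. Thus
\begin{equation}\label{eq:rho}
 \varrho:(N(C),N(D))\to(|C|,|D|)\ \text{ is a homotopy equivalence of pairs,}
\end{equation}
which proves (b).

For (c), we first show that a double box $N(\alpha)$ with $\alpha=\{z,z+\varepsilon e_i\}$ contains no full solution. In $N(\alpha)$ we have $\dot x_j=-\sin\pi x_j$ for $j\ne i$, so a full solution satisfies $x_j\equiv z_j$ for these $j$. On the remaining compact segment,
\[
 \varepsilon\dot x_i=-\varepsilon\sin\pi x_i+2\beta_\alpha(x)>0 .
\]
Indeed, between $z_i$ and $z_i+\varepsilon$ the right-hand side is at least $1$, and elsewhere its first term is positive. So there is no full solution in $N(\alpha)$. By compactness there is no half-infinite one either. Now number the arrows in $S$ in the order of their removal. A cube is never removed after one of its faces. By (a), a solution in $N(S)$ therefore visits double boxes with strictly increasing numbers. It spends a finite time in each of them, and (c) follows.
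\end{proof}

\section{Collapsing regular multivectors}\label{sec:collapse}

We now replace $X$ by a cubical complex in which Proposition~\ref{prop:flow}(c) applies to every regular multivector. All complexes are finite. We write $\st\sigma:=\{\tau\mid\tau\cup\sigma\in C\}$ for the closed star in a simplicial complex $C$, including the empty simplex.

\begin{lem}\label{lem:zigzag}
Let $L$ be a subcomplex of a simplicial complex $C$ such that $|L|$ is a retract of $|C|$. Then there are simplicial complexes $C=C_0,C_1,\dots,C_m=L$, all containing $L$, such that for each $j$ either $C_j\subset C_{j+1}$ or $C_j\searrow C_{j+1}$.
\end{lem}
\begin{proof}
Zeeman's relative simplicial approximation theorem \cite{Ze} states that a continuous map which is simplicial on a subcomplex $L$ is homotopic relative to $L$ to a simplicial map on a subdivision. This subdivision is obtained by finitely many stellar subdivisions at simplices outside $L$. It therefore suffices to treat one such stellar subdivision, and then the case of a simplicial retraction.

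Let $\sigma\notin L$ and let $v$ be a new vertex. Enlarge $C$ by the simplices $\tau\cup\{v\}$ with $\tau\in\st\sigma$. Then collapse the arrows $\{\tau,\tau\cup\{v\}\}$ with $\sigma\subset\tau\in C$, in the order of decreasing dimension. The result is the stellar subdivision of $C$ at $\sigma$, and it contains $L$.

Next, let $r:C\to L$ be a simplicial retraction, let $v$ be a vertex outside $L$, and put $w:=r(v)$. Enlarge $C$ by the simplices $\tau\cup\{w\}$ with $\tau\in\st\{v\}$. The map $r$ remains simplicial, because $r(\tau\cup\{w\})=r(\tau\cup\{v\})$. The simplices containing $v$ now split into arrows $\{\tau,\tau\cup\{w\}\}$ with $w\notin\tau$. Collapsing them in the order of decreasing dimension deletes $v$. After all vertices outside $L$ have been deleted, $r$ is the identity, so the complex equals $L$.
\end{proof}

\begin{lem}\label{lem:telescope}
Under the same assumptions there is a cubical complex $W$, using additional coordinates, one of which is called $s$, such that $W\cap\{s=0\}=c(C)$ and $W\searrow c(L)$.
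\end{lem}
\begin{proof}
Give each new vertex in Lemma~\ref{lem:zigzag} its own coordinate, let $s$ be one more coordinate, and put
\[
 W_j:=\big(c(L)\times[0,2j]\big)\cup\bigcup_{i=j}^m\big(c(C_i)\times[2i,2i+2]\big),\qquad W:=W_0 .
\]
Let $j<m$. In $W_j$, collapse the arrows $\{z\times\{2j\},\,z\times[2j,2j+2]\}$ for $z\in c(C_j)\setminus c(L)$, in the order of decreasing dimension. What remains is $W_{j+1}\cup(c(C_j)\times\{2j+2\})$. If $C_j\subset C_{j+1}$, this is $W_{j+1}$. Otherwise it collapses to $W_{j+1}$ by Lemma~\ref{lem:cubical}. Finally, $W_m=c(L)\times[0,2m+2]$ collapses to $c(L)\times\{0\}$.
\end{proof}

For a closed set $A\subset X$, let $K_A$ be the join of $\cK(A)$ with two fixed points, the \emph{poles}. Thus $K_\emptyset$ consists of the poles, and
\begin{equation}\label{eq:susp}
 |K_{\cl S}|/|K_{\mo S}|=\Sigma h(S)\qquad\text{for every locally closed } S.
\end{equation}

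\begin{lem}\label{lem:susp}
If $V$ is regular, then $|K_{\mo V}|$ is a deformation retract of $|K_{\cl V}|$.
\end{lem}
\begin{proof}
Since $H(\cl V,\mo V)=0$, each component of $|\cl V|$ contains exactly one component of $|\mo V|$, and this inclusion is a homology equivalence. The unreduced suspensions of these two connected complexes are simply connected. By Whitehead's theorem the smaller one is a deformation retract of the larger one. Suspensions of different components meet only in the poles, which stay fixed, so the deformations fit together.
\end{proof}

\begin{prop}\label{prop:model}
There are pairwise disjoint finite sets of cubes $Z_V\subset\ZZ^n$, $V\in\cV$, with the following properties.
\begin{enumerate}[(a)]
\item If a cube of $Z_{V'}$ is a face of a cube of $Z_V$, then $V'=V$ or $V\to V'$ in $\Gamma$.
\item For every $\cV$-convex $S$, the set $Z_S:=\bigcup_{V\subset S}Z_V$ is a difference $C\setminus D$ of cubical complexes $D\subset C$ with $|C|/|D|\simeq\Sigma h(S)$.
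\item If $S=V$ is a regular multivector, then $C\searrow D$.
\end{enumerate}
Under the additional assumption in Theorem~\ref{thm:A}, the same holds with $h(S)$ in place of $\Sigma h(S)$.
\end{prop}
\begin{proof}
For a regular $V$, apply Lemma~\ref{lem:telescope} to the pair $(K_{\cl V},K_{\mo V})$ and call the result $W_V$. Use different additional coordinates for different $V$. Then $W_V\cap c(K_X)=c(K_{\cl V})$, and distinct complexes $W_V$ meet only inside $c(K_X)$. Both $|W_V|$ and $|K_{\cl V}|$ deformation retract onto $|K_{\mo V}|$, so $|K_{\cl V}|$ is a deformation retract of $|W_V|$. For a critical $V$, put $W_V:=c(K_{\cl V})$.

Define $Z_V:=W_V\setminus c(K_{\mo V})$. A cube $[\tau,\sigma]\in c(K_X)$ belongs to $Z_V$ exactly when $\sigma$ meets $X$ and the largest element of $\sigma\cap X$ lies in $V$. Hence the sets $Z_V$ are disjoint. A face of a cube of $Z_V$ lies in $Z_V$ or in $c(K_{\mo V})$, which gives (a). For (b), take
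\[
 C:=c(K_{\cl S})\cup\bigcup_{V\subset S}W_V,\qquad D:=c(K_{\mo S}).
\]
Then $C\setminus D=Z_S$, and $|C|$ deformation retracts onto $|K_{\cl S}|$. So (b) follows from \eqref{eq:susp}, and (c) holds by the choice of $W_V$. For the last claim, repeat the proof with $\cK(A)$ in place of $K_A$.
\end{proof}

\section{The realization theorem}\label{sec:real}

The flows of Section~\ref{sec:flows} will have the right indices, but they may miss some itineraries. The next proposition repairs this without changing any index.

\begin{prop}\label{prop:shoe}
For every $n\ge4$ there is a tiled flow for $\cV$ in $\RR^n$ such that $\Inv N_S$ has trivial Conley index for every $\cV$-convex $S$.
\end{prop}
\begin{proof}
Consider the subshift of $\cV^{\ZZ}$ whose allowed transitions are the edges of $\Gamma$ and the repetitions of critical multivectors. Deleting repetitions from its elements gives exactly the complete walks. A horseshoe with enough branches \cite{Sm} provides an orientation-preserving diffeomorphism $\eta$ of $\RR^2$ and a compact invariant set $\Lambda$ conjugate to this subshift. Choose disjoint compact sets $R_V\subset\RR^2$, each the closure of its interior, such that $\inte R_V$ contains the points of $\Lambda$ whose zeroth symbol is $V$.

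The mapping torus $T$ of $\eta$ is diffeomorphic to $\RR^2\times S^1$. Let $g$ be its suspension vector field, let $T_V$ be the image of $R_V\times[0,1]$ in $T$, and let $\kappa\ge0$ be a smooth function on $T$ whose zero set is the suspension of $\Lambda$. On $T\times\RR^{n-3}$, which we embed in $\RR^n$ as an open set, consider
\begin{equation}\label{eq:shoe}
 \dot x=g(x),\qquad \dot y_j=y_j^2+\kappa(x)\quad(j=1,\dots,n-3),
\end{equation}
with the tiles $N_V:=T_V\times[-1,1]^{n-3}$. We cut off the vector field away from the tiles.

Along a full solution in $N_X$, each $y_j$ is bounded and satisfies $\dot y_j\ge y_j^2$. Hence $y\equiv0$, and then $\kappa(x)\equiv0$. So $\Omega$ is the suspension of $\Lambda$, placed at $y=0$. Between two passages through the zero section of $T$, a solution in $\Omega$ is interior to the tile of its current symbol. At a passage it is interior to the union of the tiles of two consecutive symbols. This gives (T1) and (T2).

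Now add a constant $c\in[0,1]$ to the equations for $y_j$ in \eqref{eq:shoe}. For $c>0$ there are no bounded full solutions. Thus $N_S$ is an isolating neighborhood for all $c$, and by continuation its index is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the sets $Z_V$ of Proposition~\ref{prop:model}, adding unused coordinates so that $n\ge4$. Let $\cF$ consist of the arrows of the collapses in part (c), for all regular $V$. Consider the vector field \eqref{eq:field} with the tiles $N(Z_V)$, each of which is a union of bricks.

By Propositions~\ref{prop:flow}(a) and~\ref{prop:model}(a), every full solution in $N(Z_X)$ has an itinerary, which is a walk in $\Gamma$. By Proposition~\ref{prop:flow}(c), this walk is complete. Proposition~\ref{prop:flow}(b) gives (T2), and shows that the index of $\Inv N(Z_S)$ is $\Sigma h(S)$.

Translate the flow of Proposition~\ref{prop:shoe} so that its tiles are disjoint from $N(Z_X)$. Choose a compactly supported smooth vector field which agrees with each of the two vector fields near its own tiles. Let $N_V$ be the union of the two tiles of $V$. Now every complete walk occurs as an itinerary, so we have a tiled flow. By additivity, the index of $\Inv N_S$ is still $\Sigma h(S)$. The second claim follows in the same way from the last sentence of Proposition~\ref{prop:model}.
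\end{proof}

\section{Conley index, Morse decompositions, Morse equation}\label{sec:morse}

\subsection{Consequences of the realization theorem}
In any tiled flow, a solution in $\Omega$ lies in $N_S$ if and only if its itinerary lies in $S$. The same holds for each of its tails.

\begin{prop}\label{prop:morse}
Let $\{M_p\mid p\in\PP\}$ be a Morse decomposition of an invariant space $X$. For any tiled flow, the sets $\tM_p:=\Inv N_{M_p}$ are nonempty and form a Morse decomposition of $\Omega$ with the same connections. Moreover, $\tM(I)=\Inv N_{M(I)}$ for every convex $I\subset\PP$.
\end{prop}
\begin{proof}
The set $\tM_p$ consists of the solutions whose itinerary lies in $M_p$. So these isolated invariant sets are nonempty and disjoint. Since $\tM_q\subset\inte N_{M_q}$, the $\alpha$-limit set of a solution lies in $\tM_q$ exactly when its itinerary starts in $M_q$. The same holds for $\omega$-limit sets. Together with (T1), this proves the first claim and the inclusion $\tM(I)\subset\Inv N_{M(I)}$. Conversely, an itinerary in $M(I)$ starts and ends in Morse sets which meet $M(I)$. By Lemma~\ref{lem:splice}, their indices belong to $I$.
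\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For (i), put $S':=P_1\setminus P_2$. Every complete walk in $S'$ lies in $S$, so the neighborhoods $N_{S'}$ and $N_S$ isolate the same set. Hence $\Sigma h(S')\simeq\Sigma h(S)$, and $h(S')=|P_1|/|P_2|$. Part (ii) follows from Proposition~\ref{prop:morse}.

For (iii), put $I_i:=\{1,\dots,i\}$ and $A_i:=M(I_i)$, so that $A_0=\emptyset$ and $A_m=X$. The sets $\tM(I_{i-1})$ and $\tM_i$ form an attractor-repeller pair in $\tM(I_i)$. By (ii), the exact sequence of this pair in $\mathsf E$-homology gives
\[
 p^{\mathsf E}_{A_{i-1}}(t)+p^{\mathsf E}_{M_i}(t)=p^{\mathsf E}_{A_i}(t)+(1+t)q_i(t),
\]
where the coefficients of $q_i$ are the ranks of the connecting homomorphisms. If there is no connection, additivity of the index gives $q_i=0$. Summing over $i$ completes the proof.
\end{proof}

\subsection{Morse decompositions without a shift}
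The idea behind Theorem~\ref{thm:D} is to let each Morse set absorb its own copy of the regular multivectors below it.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $A_p:=M(\{p\}^\le)$. These closed sets increase with $p$, and $M(I)=\bigcup_{p\in I}A_p$ for every down set $I$. Define a cubical complex in $\ZZ^{\PP}\times\ZZ^X$ by
\[
 Z_I:=\big\{([\tau,\sigma],w)\ \big|\ [\tau,\sigma]\in c(\cK(I)),\ w\in c(\cK(A_{\min\sigma}))\big\}.
\]
Its polytope is the homotopy colimit of the spaces $|A_p|$, $p\in I$. Give the cube $([\tau,\sigma],w)$ the label $\max\sigma$. Labels do not increase when we pass to a face, and $Z_I$ consists of the cubes of $Z_\PP$ with label in $I$. Every label occurs.

Take the gradient field \eqref{eq:field} with $\cF=\emptyset$, and put $Y_I:=N(Z_I)$. By Proposition~\ref{prop:flow}(b), these sets are attracting blocks. Every integer point is an equilibrium, and every other solution runs from an integer point $z$ to a proper face of $z$. Let $\tM_p$ be the union of the solutions both of whose ends are cubes with label $p$. These sets are nonempty and form a Morse decomposition of $\Inv Y_\PP$, with $\tM(I)=\Inv Y_I$. Let $\pi$ be the map $\varrho$ followed by the projection to $|X|$. By \eqref{eq:rho} and the Five Lemma, it remains to show that the projection $|Z_I|\to|M(I)|$ is a homology equivalence.

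Filter $M(I)$ by closed sets $\emptyset=F_0\subset\dots\subset F_l=M(I)$ such that each $D=F_k\setminus F_{k-1}$ is the union of the multivectors in one strongly connected component of $\Gamma$. Each $A_p$ is a closed union of multivectors, so it contains $D$ or is disjoint from it. Let $I_D:=\{p\in I\mid D\subset A_p\}$, which is an upper set in $I$. Decompose $|Z_I|$ into products of a simplex of $\cK(I)$ and a simplex of $\cK(X)$. The relative cellular chain complex of the preimages of $|F_k|$ and $|F_{k-1}|$ is
\[
 C_*(\cK(I_D))\otimes C_*(\cK(F_k),\cK(F_{k-1})),
\]
and the projection acts by augmenting the first factor.

If $D$ carries a complete walk, then it carries a constant or periodic one which visits all its multivectors. So $D\subset M_r$ for some $r$. By Lemma~\ref{lem:splice} we have $I_D=\{p\in I\mid p\ge r\}$, and $\cK(I_D)$ is a cone. Otherwise $D$ is a single regular multivector, and the second factor is acyclic. In both cases the projection induces an isomorphism in relative homology. Induction on $k$ finishes the proof.
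\end{proof}

\section{Obstructions to realization}\label{sec:obstr}

Both counterexamples use local coefficients, which the definition of a regular multivector does not take into account. We keep the notation $U_I$ of Section~\ref{sec:classical}.

\subsection{The suspension cannot be removed}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
\emph{Step 1: the example.} Let $F:=\RR P^2\vee S^2$, and let $t$ generate $\pi_1(F)$. Form a complex $C$ by attaching a $3$-cell to $\RR P^2\vee S^2_0\vee S^2_1$ along
\[
 (2-t)s_0-(3-2t)s_1,
\]
where $s_i\in\pi_2$ is the class of $S_i^2$. Both coefficients equal $1$ for $t=1$, so the two inclusions $j_0,j_1:F\to C$ are homology equivalences. Let $A$ be the union of $C$ and $F\times[0,4]$, with the ends of the cylinder glued by $j_0$ and $j_1$. Then $H_1(A)=\ZZ u\oplus(\ZZ/2)t$, where $u$ runs once along the cylinder.

For a character $\chi$ of $H_1(A)$ with values in $\QQ^\times$, let $\QQ^\chi$ be the associated local system. If $\chi(t)=-1$, then $3s_0=5s_1$ in $H_2(C;\QQ^\chi)$. Orienting $u$ suitably, we obtain from the Mayer-Vietoris sequence that
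\begin{equation}\label{eq:nonzero}
 H_3(A;\QQ^\chi)\ne0\qquad\text{for}\quad\chi(t)=-1,\quad\chi(u)=5/3 .
\end{equation}
We fix this $\chi$.

The slices $F_i:=F\times\{i+1\}$, $i=0,1,2$, cut $A$ into three closed pieces $C_i$, where $C_i$ lies between $F_{i-1}$ and $F_i$ and indices are taken modulo $3$. Realize the attachment of the $3$-cell simplicially, and triangulate $A$ so that all these sets are subcomplexes. Let $X$ be the face poset of the product cell complex $A\times[0,1]$. The field $\cV$ consists of
\begin{itemize}
\item the three sets $V_i:=(C_i\setminus F_i)\times\{0\}$,
\item the singletons of the simplices of $A\times\{1\}$,
\item the set $R$ of all remaining cells.
\end{itemize}
The $V_i$ are regular, since $H(C_i,F_i)=0$, and they form a cycle $V_0\to V_1\to V_2\to V_0$ in $\Gamma$. The other multivectors are critical. The space $X$ is invariant. It has a Morse decomposition into $M_*:=A\times\{0\}$, the singletons ordered by the face relation, and the top element $R$.

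Suppose that there is a tiled flow $\varphi$ with the homology indices of $\cV$. Proposition~\ref{prop:morse} applies to it.

\emph{Step 2: twisted homology of an attractor.} Choose an isolating block for $\Omega$ which is a compact manifold. The homology index of $\Omega$ in degree zero is $H_0(X)=\ZZ$. Hence exactly one component $Y$ of the block misses the exit set, and $Y$ is forward invariant. The sets $\tM_p\cap Y$ form a Morse decomposition of the semiflow on $Y$. By \eqref{eq:basin} and additivity, $H(U_I,U_J)$ is a direct summand of $\Con(M(I\setminus J))$.

Let $U_0$, $U_1$ and $U_\sigma$ be the basins in $Y$ which correspond to $A\times\{0\}$, to $A\times\{1\}$, and to a closed simplex $\sigma$ of $A\times\{1\}$. Both ends of $A\times[0,1]$ are deformation retracts of it, so
\begin{equation}\label{eq:acyclic}
 H(Y,U_0)=H(Y,U_1)=0 .
\end{equation}
Furthermore, $H_0(Y,U_\sigma)=0$, and $H(U_\sigma)$ is a summand of the homology of a point. So $U_\sigma$ is nonempty and acyclic.

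The open sets $U_\sigma$ cover $U_1$, and they intersect in the same pattern as the closed simplices of $A$. The nerve of this cover is therefore homotopy equivalent to $A$, and all nonempty intersections are acyclic. By Leray's theorem on acyclic covers, the canonical map from $U_1$ to the nerve induces an isomorphism in homology for every local system on the nerve. With \eqref{eq:acyclic}, this identifies $H_1(U_0)$, $H_1(Y)$ and $H_1(U_1)$ with $H_1(A)$. By \eqref{eq:nonzero}, we have $H(U_1;\QQ^\chi)\ne0$.

The values of $\chi$ are units of the local ring $\ZZ_{(2)}$, and they are all congruent to $1$ modulo $2$. Since $H(Y,U_i;\FF_2)=0$, multiplication by $2$ is bijective on $H(Y,U_i;\ZZ_{(2)}^\chi)$. This module is finitely generated, because $U_i$ deformation retracts onto a compact manifold. By Nakayama's lemma it vanishes. Consequently,
\begin{equation}\label{eq:U0}
 H(U_0;\QQ^\chi)\cong H(Y;\QQ^\chi)\cong H(U_1;\QQ^\chi)\ne0 .
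\end{equation}

\emph{Step 3: the flow winds around.} The set $U_0$ is the basin of the nonempty attractor $\Lambda:=\tM_*\cap Y$. Every solution in $\Lambda$ has the periodic itinerary $\dots V_0V_1V_2V_0\dots$. The sets $V_i\cup V_{i+1}$ are $\cV$-convex, so by (T2) every point of $\Lambda$ is interior to one of the sets $N_{V_i\cup V_{i+1}}$. Hence no point of $\Lambda$ lies in all three tiles.

Choose open sets $G_i\supset\Lambda\cap N_{V_i}$ with no common point. The normalized distances to their complements define a map $\theta$ from $G_0\cup G_1\cup G_2$ to the boundary of a triangle, which we identify with $\RR/\ZZ$ using the cyclic order of the vertices. It sends $G_i$ into the open star of the $i$th vertex. Therefore the increment $d(x,T)$ of $\theta$ along $\varphi([0,T],x)$ tends to $+\infty$ for every $x\in\Lambda$.

By compactness there are a number $T_0$ and an attracting block $N$ for $\Lambda$, which is a compact manifold in the domain of $\theta$, such that every $x\in N$ satisfies $d(x,T)>1$ for some $T\le T_0$. Since $d$ is additive along orbits and bounded on $N\times[0,T_0]$, it tends to $+\infty$ uniformly on $N$. In particular, $\theta|_N$ is not null-homotopic.

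Now $N\simeq U_0$ is connected and $H^1(N;\ZZ)\cong\ZZ$. So $\theta|_N$ is homotopic to $m\xi$, where $m>0$ and $\xi:N\to\RR/\ZZ$ represents a generator. The difference $\theta-m\xi$ lifts to a bounded real function. Thus the increments of $\xi$ also tend to $+\infty$ uniformly.

\emph{Step 4: the contradiction.} Write $\chi=\epsilon\lambda^{\xi}$, where $\epsilon$ is a character with values $\pm1$ and $\lambda\in\{5/3,3/5\}$. Triangulate $N$, and consider the simplicial chain complex of the infinite cyclic cover defined by $\xi$, with integer coefficients twisted by $\epsilon$. It is a finitely generated free complex over $\ZZ[g,g^{-1}]$, where the deck transformation $g$ raises the lift of $\xi$ by one. Fix a basis of lifted simplices.

The flow is a homotopy from the identity to the time-$T$ map. For large $T$, the lift of this map raises every point by an arbitrarily large amount, while a simplicial approximation moves image points only within a simplex. Hence the identity is chain homotopic to a map $g\Phi(g)$, where the matrix $\Phi$ has entries in $\ZZ[g]$.

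The groups $H(N;\QQ^\chi)$ are computed by substituting for $g$ a number $\mu\in\{5/3,3/5\}$. The chain map $1-\mu\Phi(\mu)$ is null-homotopic. Its determinant is the value at $\mu$ of an integer polynomial with constant term $1$. This value is not zero, because $1/\mu$ is not an algebraic integer. So the map is also an isomorphism, and $H(N;\QQ^\chi)=0$. This contradicts \eqref{eq:U0}.
\end{proof}

\subsection{The homotopy type cannot be kept}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
We use the notation of Section~\ref{sec:example}. The group $H_1(X)\cong\ZZ$ is generated by $a$. Let $\cL$ be the local system with fibre $\FF_3$ on which $a$ acts by $-1$. Since $\cL\otimes\cL=\FF_3$, the cup product is an alternating pairing
\begin{equation}\label{eq:cup}
 H^1(|X|;\cL)\times H^1(|X|;\cL)\to H^2(|X|;\FF_3).
\end{equation}
A crossed homomorphism $u$ on the free group satisfies $u(ab_ia^{-1})=-u(b_i)=u(b_i^2)$ and vanishes on $[b_1,b_j]$. So its values on the four generators may be chosen freely. Coboundaries change only $u(a)$. Hence $H^1(|X|;\cL)$ has a basis $u_1,u_2,u_3$ with $u_i(b_j)=\delta_{ij}$. The system $\cL$ is trivial on both tori. For $j=2,3$, the product $u_1u_j$ is nonzero on $T_j$ and zero on the other torus. Thus the values of \eqref{eq:cup} span a space of dimension at least two.

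Suppose that a semiflow as in the theorem exists on $Y\simeq|X|$, and transport $\cL$ to $Y$. Let $U$ be the basin for the down set $O$, and let $U_j$ be the basin for $O\cup\{\tau_j\}$. Then $U_2\cup U_3=Y$ and $U_2\cap U_3=U$. By \eqref{eq:basin}, each $H(Y,U_j)$ is $\ZZ$ in degree two and zero otherwise. The relative Mayer-Vietoris sequence gives $H_1(Y,U)=0$. So $H_1(U)\to H_1(Y)$ is onto, and $\cL$ is nontrivial on $U$.

Split $O$ into two closed arcs which meet in two vertices. By \eqref{eq:basin}, their basins are two acyclic open sets with union $U$, whose intersection has two path components. The system $\cL$ is trivial on both sets. We obtain an exact sequence
\[
 0\to H^0(U;\cL)\to\FF_3^2\to\FF_3^2\to H^1(U;\cL)\to0 .
\]
As $U$ is connected and $\cL$ is nontrivial on it, $H^0(U;\cL)=0$. Hence also $H^1(U;\cL)=0$, and
\[
 H^1(Y;\cL)\cong H^1(Y,U;\cL)\cong H^1(Y,U_2;\cL)\oplus H^1(Y,U_3;\cL).
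\]
Denote the two summands by $E_2$ and $E_3$. Products of an element of $E_2$ with an element of $E_3$ vanish, because they factor through $H^2(Y,U_2\cup U_3;\FF_3)=0$. Products of two elements of $E_j$ lie in the image of the one-dimensional space $H^2(Y,U_j;\FF_3)$. Finally, $\dim E_2+\dim E_3=3$, so one summand has dimension at most one, and the alternating pairing vanishes on it. Therefore the values of \eqref{eq:cup} span a space of dimension at most one. This contradiction completes the proof.
\end{proof}

\end{document}
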